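\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mac}{\mathcal}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Fat minors in graphs of slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Papasoglu conjectured that every graph with no fat $H$ minor is quasi-isometric
to a graph with no $H$ minor. This is false in general, and the case of the two Kuratowski graphs is
open. We prove the conjecture, for every $H$, for doubling graphs and for graphs of subquadratic
growth. Indeed, every such graph is quasi-isometric to one of its own fat minors. In particular, the
coarse Kuratowski conjecture holds for these graphs. We also prove that the coarse grid conjecture,
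which is false in general as well, holds for all finite graphs of subexponential growth.
\end{abstract}

\section{Introduction}

All graphs here are simple, and they may be infinite unless we say otherwise. We write $\dist_G$, or
just $\dist$, for distance in $G$. If $X$ is a vertex, a set of vertices or a subgraph, $B(X,r)$ is
the set of vertices at distance at most $r$ from $X$. When $X$ is a vertex, we call this a {\em ball}
of radius $r$. Diameters of sets and subgraphs are measured in $G$. A set of vertices is
{\em connected} if it is nonempty and induces a connected subgraph.

A map $\psi:V(G)\to V(G')$ is an {\em $(L,C)$-quasi-isometry} if every vertex of $G'$ is within
distance $C$ of the image of $\psi$, and each of the numbers $\dist_G(u,v)$ and
$\dist_{G'}(\psi(u),\psi(v))$ is at most $L$ times the other plus $C$, whenever the other is finite.

Let $c\ge 0$ be an integer. A {\em $c$-fat model} of a graph $H$ in $G$ assigns to each
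$x\in V(H)\cup E(H)$ a non-null connected subgraph $\eta(x)$ of $G$, so that:
\begin{itemize}
\item these subgraphs are pairwise vertex-disjoint;
\item if $v$ is an end of an edge $e$ of $H$, then some edge of $G$ joins $\eta(v)$ and $\eta(e)$; and
\item for all other pairs of distinct $x,y$, we have $\dist(\eta(x),\eta(y))>c$.
\end{itemize}
If there is such a model, $H$ is a {\em $c$-fat minor} of $G$. Georgakopoulos and Papasoglu~\cite{GP}
proposed that excluding a fat minor should be the same, up to quasi-isometry, as excluding a minor.
This is the ``fat minor conjecture'':

\begin{thm}\label{fatconj}
{\bf False conjecture:} For every finite graph $H$ and every $c$, there exist $L,C$ such that every
graph with no $c$-fat $H$ minor admits an $(L,C)$-quasi-isometry to a graph with no $H$ minor.
\end{thm}

For planar $H$ they also proposed a weaker statement, the ``coarse grid conjecture'':

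\begin{thm}\label{gridconj}
{\bf False conjecture:} For every finite planar graph $H$ there exists $k$ such that for every $c$,
there exist $L,C$ such that every graph with no $c$-fat $H$ minor admits an $(L,C)$-quasi-isometry
to a graph of tree-width at most $k$.
\end{thm}

The positive results include the following:
\begin{itemize}
\item \ref{fatconj} holds for $K_3$~\cite{manning,GP}, for stars~\cite{GP}, for $K_4$~\cite{K4}, and
for $K_{2,t}$~\cite{K2t};
\item \ref{gridconj} holds for every tree, by a theorem of Nguyen, Scott and Seymour~\cite{AS3}; and
\item for $c=1$ and graphs of bounded degree, \ref{gridconj} holds (with $k$ depending on the degree),
by Korhonen's induced grid theorem~\cite{korhonen}.
\end{itemize}
But Davies, Hickingbotham, Illingworth and McCarty~\cite{DHIM} disproved \ref{fatconj}, and Albrechtsen,
Distel and Georgakopoulos~\cite{small} showed that it fails already for $K_{2,2,2}$ and $K_6$.
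Albrechtsen and Davies~\cite{AD} disproved \ref{gridconj}. The best-known surviving case is the
``coarse Kuratowski conjecture'' of~\cite{GP}, that graphs with no fat $K_5$ or $K_{3,3}$ minor are
quasi-isometric to planar graphs. Its conclusion is known for string
graphs~\cite{davies,emulators}.

All these counterexamples descend from a construction of~\cite{menger}, which uses deep binary trees
with short edges, and so their balls grow exponentially. What happens if balls grow slowly? Let us say
$G$ has {\em growth at most $f$} if every ball of radius $r$ has at most $f(r)$ vertices, for every
integer $r\ge 0$. We call $f$ {\em subquadratic} if $\liminf f(r)/r^2=0$, and {\em subexponential} if
$(\log f(r))/r\to 0$. A graph is {\em $A$-doubling} if for every real $r>0$, every ball of radius $2r$
can be covered by $A$ balls of radius $r$. (Coarse tree-decompositions of doubling graphs were studied
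in~\cite{doubling}.) Our first theorem says:

\begin{thm}\label{main}
Let $\mac G$ be the class of $A$-doubling graphs for some $A$, or the class of graphs of growth at
most $f$ for some subquadratic $f$. For every $c\ge 0$ there exist $L,C$ such that every $G\in\mac G$
admits an $(L,C)$-quasi-isometry to a graph $G'$ that is a $c$-fat minor of $G$.
\end{thm}

No excluded graph appears in this statement, and so it deals with all of them at once, because of the
following.

\begin{thm}\label{transitive}
If $G'$ is a $c$-fat minor of $G$, then so is every minor $H$ of $G'$.
\end{thm}
\Proof
Let $\eta$ be a $c$-fat model of $G'$. Represent the vertices of $H$ by disjoint trees of $G'$, and
each edge of $H$ by one edge of $G'$ between the appropriate trees. Assign to each vertex of $H$ the
subgraph induced on the union of the $\eta(x)$, over the vertices and edges $x$ of its tree. Assign to
each edge of $H$ the subgraph $\eta(e)$, where $e$ represents it. This is a $c$-fat model of $H$.
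This proves \ref{transitive}.~\bbox

From \ref{main} and \ref{transitive} we obtain the fat minor conjecture, and the coarse Kuratowski
conjecture, for these graphs:

\begin{thm}\label{fatcor}
With $\mac G,c,L,C$ as in \ref{main}, let $\mac H$ be any set of graphs. If $G\in\mac G$ has no member
of $\mac H$ as a $c$-fat minor, then $G$ admits an $(L,C)$-quasi-isometry to a graph with no member
of $\mac H$ as a minor. In particular, if $G\in \mac G$ is connected and has no $c$-fat $K_5$ or
$K_{3,3}$ minor, then $G$ admits an $(L,C)$-quasi-isometry to a planar graph.
\end{thm}

For the coarse grid conjecture we can allow much faster growth:

\begin{thm}\label{grid}
For every finite planar graph $H$ there exists $k$ with the following property. For every $c\ge 0$ and
every subexponential $f$, there exist $L,C$ such that every finite graph of growth at most $f$ with no
$c$-fat $H$ minor admits an $(L,C)$-quasi-isometry to a graph of tree-width at most $k$.
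\end{thm}

Here $k$ depends on neither $c$ nor $f$. We do not know whether \ref{fatconj} holds for all graphs of
polynomial growth. The last section shows that our method for \ref{main} stops exactly at quadratic
growth.

The main idea comes from the ``grouping lemma'' of Nguyen, Scott and Seymour~\cite{AS3} (see
also~\cite{AS5}). Given some connected sets, one repeatedly joins two that are close by a short path,
hoping to finish with sets that are far apart. The danger is a cascade, in which new paths are joined
to each other and wander far from the original sets. They observed that a long cascade builds a binary
tree, which in their setting is excluded. Our graphs may contain every tree as a fat minor, but we can
stop the cascade because there is no room for it.

In section 2 we prove two grouping lemmas of this kind. In section 3 we connect a locally sparse set
of vertices by geodesics that approach each other in only a few places. In section 4 we group those
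places into the vertices of a fat minor, and deduce \ref{main}. The plan of finding a quasi-isometric
graph whose minors lift to fat minors was used for $K_{2,t}$ in~\cite{K2t}. Sections 5 and 6 prove
\ref{grid}, using the grid theorem~\cite{GM5} and a theorem of Hickingbotham, Illingworth, Micek and
Walczak~\cite{HIMW} on asymptotic dimension. The proof of \ref{main} uses no outside results.

A $1$-fat model is also $0$-fat, so we assume from now on that $c\ge 1$.

\section{Two grouping lemmas}

In the first lemma there are few sets to be grouped in any one place.

\begin{thm}\label{group1}
Let $\Delta,M\ge 1$ and $R\ge 6M\Delta$ be integers. Let $Z\subseteq V(G)$, such that every ball of
radius $R$ contains fewer than $M$ members of $Z$. Then there is a set $\mac K$ of connected sets such
that:
\begin{itemize}
\item distinct members of $\mac K$ have distance more than $\Delta$;
\item each member of $\mac K$ meets $Z$ and has diameter at most $R/2$; and
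\item for each $z\in Z$, some member of $\mac K$ includes $B(z,\Delta)$.
\end{itemize}
\end{thm}
\Proof
Start with the family of balls $B(z,\Delta)\;(z\in Z)$, and assign $z$ to $B(z,\Delta)$. While two
members $X,Y$ of the family have distance at most $\Delta$, take a shortest path $P$ between them, and
replace them by $X\cup Y\cup V(P)$. The new member is assigned all the vertices that were assigned to
$X$ or $Y$.

We claim that if a member has $m$ vertices assigned to it, then $m<M$, and its diameter is at most
$(3m-1)\Delta$. This holds initially. If we merge members with $m$ and $m'$ assigned vertices, the new
member has diameter at most
$$(3m-1)\Delta+\Delta+(3m'-1)\Delta=(3(m+m')-1)\Delta\le R.$$
So it lies in a ball of radius $R$, and hence $m+m'<M$, as claimed.

In particular, the member to which a given $z$ is assigned changes fewer than $M$ times. So if $Z$ is
infinite we may continue the process transfinitely. When it stops, the family satisfies the lemma.
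This proves \ref{group1}.~\bbox

The second lemma is needed only for \ref{grid}. For subexponential $f$ and $t>0$, define
$$\sigma(t)=\sum_{i\ge 0}f(i)2^{-i/t}.$$
This is finite, and if $G$ has growth at most $f$, then
$\sum_{v\in V(G)}2^{-\dist(v,z)/t}\le\sigma(t)$ for every vertex $z$.

\begin{thm}\label{group2}
For every subexponential $f$ and every integer $\Delta\ge 1$, there exists $D$ with the following
property. Let $G$ have growth at most $f$, and let $U\subseteq V(G)$ be finite. Then $U$ can be covered
by connected subsets of $B(U,D)$ that pairwise have distance more than $\Delta$.
\end{thm}
\Proof
Start with the sets $\{u\}\;(u\in U)$, assign $u$ to $\{u\}$, and merge as in the proof of
\ref{group1} until all distances exceed $\Delta$. Let $U_X$ be the set of vertices assigned to a member
$X$, and let $t=2\Delta$. We claim that at all times, for every member $X$ and every $z\in X$,
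$$\sum_{u\in U_X}2^{-\dist(u,z)/t}\ge 2^{\dist(z,U)/t}.$$
This is true initially. Suppose that $X,Y$ are merged by a path $P$ with an end $a\in X$. We need only
check the inequality when $z\in V(P)$. Since $\dist(a,z)\le\Delta$,
$$\sum_{u\in U_X}2^{-\dist(u,z)/t}\ge 2^{-1/2}\sum_{u\in U_X}2^{-\dist(u,a)/t}
\ge 2^{-1/2}\,2^{\dist(a,U)/t}\ge \tfrac12\, 2^{\dist(z,U)/t}.$$
The same holds for $Y$. As $U_X,U_Y$ are disjoint, adding the two inequalities proves the claim.

The left side of the claimed inequality is at most $\sigma(t)$, and so we may take
$D=t\log_2\sigma(t)$. This proves \ref{group2}.~\bbox

\section{Strands}

Let us say $N\subseteq V(G)$ is {\em $(K,R)$-sparse} if every ball of radius $15R$ contains at most $K$
members of $N$. We would like to connect all nearby pairs in such a set by geodesics. If we used a
whole geodesic for each pair, these might approach each other in many places. So we add only pieces of
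geodesics, and only when they connect something new. The rule for this resembles that of the greedy
spanner~\cite{spanner}.

Given an integer $\Delta$, two paths {\em touch} if an end of one of them has distance at most $\Delta$
from the other. We regard each vertex as a path of length zero.

\begin{thm}\label{strands}
For every integer $K\ge 1$ there exists $\rho$ with the following property. Let $1\le \Delta\le R$ be
integers, and let $N\subseteq V(G)$ be $(K,R)$-sparse. Then there is a family $\mac S$ of geodesics,
each of length at most $3R$, that contains every member of $N$, such that:
\begin{itemize}
\item if $x,y$ are vertices of distinct members $S,S'\in\mac S$ respectively, and
$\dist(x,y)\le\Delta$, then $x$ is an end of $S$ or $y$ is an end of $S'$;
\item in each ball of radius $R$, fewer than $3K$ vertices are ends of members of $\mac S$; and
\item if $T$ is the graph on $\mac S$ in which touching paths are adjacent, then every member of
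$\mac S$ has $T$-distance at most $\rho$ from $N$, and $\dist_T(u,v)\le\rho$ for all $u,v\in N$ with
$\dist_G(u,v)\le 3R$.
\end{itemize}
\end{thm}
\Proof
Give each member of $N$ a {\em rank} in $\{1,\ldots,K\}$, so that distinct members at distance at most
$15R$ have different ranks. This can be done greedily, since $N$ is $(K,R)$-sparse. Well-order $N$ so
that smaller ranks come first.

We build $\mac S$, whose members we call {\em strands}, together with an auxiliary graph $\Gamma$ with
vertex set $N$. Each strand $S$ will have an {\em owner} $u\in N$, with $V(S)\subseteq B(u,3R)$. At the
start $\Gamma$ has no edges, and the strands are the members of $N$, each its own owner.

The members of $N$ now take turns, in order. The turn of $u$ consists of repeating the following step.
Let $C$ be the vertex set of the component containing $u$ of the current graph
$\Gamma[N\cap B(u,15R)]$. If $C$ includes $N\cap B(u,3R)$, the turn ends. Otherwise choose
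$v\in (N\cap B(u,3R))\setminus C$, and a geodesic $P$ between $u,v$. Call a vertex of $P$ {\em red} if
it is within distance $\Delta$ of a strand whose owner is in $C$, and {\em blue} if it is within
distance $\Delta$ of a strand whose owner is not in $C$. A vertex may be both. Since $u$ is red and $v$
is blue, there is a minimal subpath $S$ of $P$, possibly of length zero, from a red vertex to a blue
one. Choose a strand within distance $\Delta$ of the blue end of $S$, with owner $w\notin C$. Add $S$
to $\mac S$ with owner $u$, and add the edge $uw$ to $\Gamma$. We call $uw$ the {\em edge of $S$}.

Note that $\dist(u,w)\le 3R+\Delta+3R\le 7R$. So $uw$ is a new edge, and $w$ belongs to $C$ at the
next step. Consequently each turn adds fewer than $K$ strands. No internal vertex of $S$ is red or
blue, so these vertices have distance more than $\Delta$ from all earlier strands. This proves the
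first bullet.

\step{1}{For each $x\in V(G)$, at most $K-1$ of the added strands meet $B(x,R)$.}
Let $uw$ be the edge of such a strand, where $u$ is its owner. Then $u\in B(x,4R)$ and
$w\in B(x,11R)$. So these edges form a graph on $N\cap B(x,11R)$, a set of at most $K$ vertices, and
it suffices to show that this graph has no cycle. Suppose it has one, and let $uw$ be the edge of the
cycle that was added last, during the turn of $u$. All vertices of the cycle lie in
$B(x,11R)\subseteq B(u,15R)$, and so the rest of the cycle shows that $w$ already belonged to $C$, a
contradiction. This proves (1).

\bigskip

Hence $B(x,R)$ contains at most $K+2(K-1)$ ends of strands, which proves the second bullet.

For the third, give the initial strands {\em time} zero. Give the $j$th strand added in the turn of a
vertex of rank $i$ time $(i-1)K+j$. Define $\rho_0=0$ and $\rho_{t+1}=(K+1)\rho_t+2$.

\step{2}{If a strand has time $t$, then its $T$-distance from its owner is at most $\rho_t$, and if
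$t>0$ then the ends of its edge have $T$-distance at most $\rho_t$.}
We use induction on $t$. Let $S$ have time $t+1$, owner $u$ and edge $uw$, and consider the moment
before it was added. Every strand that then exists and has its owner in $B(u,15R)$ has time at most
$t$, because it is initial, or is owned by $u$, or is owned by a vertex of smaller rank. In
particular, each edge of $\Gamma[C]$ is the edge of such a strand. So every member of $C$ has
$T$-distance at most $(K-1)\rho_t$ from $u$. Since $S$ touches a strand with owner in $C$, we have
$\dist_T(S,u)\le 1+K\rho_t$. Since $S$ touches a strand with owner $w$, we have
$\dist_T(S,w)\le 1+\rho_t$. This proves (2).

\bigskip

All times are at most $K^2$. At the end of the turn of $u$, every member of $N\cap B(u,3R)$ is joined
to $u$ by a path of $\Gamma$ with fewer than $K$ edges. So the third bullet holds with
$\rho=K\rho_{K^2}$. This proves \ref{strands}.~\bbox

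\section{Keeps and roads}

Now we group the ends of the strands. The next result holds in every graph, and both main theorems
will be derived from it.

\begin{thm}\label{fatten}
For all integers $c,K\ge 1$ and $R\ge 126Kc$, there exists $L_0$ with the following property. Let $G$
be a graph, and let $N\subseteq V(G)$ be $(K,R)$-sparse. Then there exist a graph $G'$, a $c$-fat model
$\eta$ of $G'$ in $G$, and a map $\phi:N\to V(G')$, such that:
\begin{itemize}
\item $u$ is a vertex of $\eta(\phi(u))$, for each $u\in N$;
\item $\dist_G(x,y)\le (4\dist_{G'}(X,Y)+1)R$ for all $X,Y\in V(G')$ and all vertices $x$ of $\eta(X)$
and $y$ of $\eta(Y)$;
\item $\dist_{G'}(\phi(u),\phi(v))\le L_0$ for all $u,v\in N$ with $\dist_G(u,v)\le 3R$; and
\item every vertex of $G'$ has distance at most $L_0$ from $\phi(N)$.
\end{itemize}
\end{thm}
\Proof
Let $\Delta=7c$, and take $\rho$ and the family $\mac S$ of strands from \ref{strands}. Apply
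\ref{group1} to the set of ends of strands, with $M=3K$, and call the resulting sets {\em keeps}.

\step{1}{If $x,y$ lie on distinct strands, and one of them is in no keep, then $\dist(x,y)>7c$. If two
strands touch, then some keep meets both.}
If $\dist(x,y)\le 7c$, then one of $x,y$ is an end $z$ of a strand, and both belong to the keep that
includes $B(z,7c)$. The second assertion follows in the same way. This proves (1).

\bigskip

Say a vertex is {\em remote} if its distance from every keep is more than $c$. A {\em stretch} is a
maximal subpath of a strand whose vertices are all remote. The ends of a strand are not remote, so the
strand continues beyond each stretch in both directions. If a stretch has more than $4c$ vertices,
delete $2c$ vertices from each end of it, and call what remains a {\em road}.

Call a vertex {\em local} if it lies on a strand but on no road. From any local vertex, we can reach a
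non-remote vertex by at most $2c$ steps along a strand, passing only through local vertices. So every
local vertex is within distance $3c$ of a keep. This keep is unique, since keeps have distance more
than $7c$.

For each non-remote local vertex $z$, choose a shortest path from $z$ to the nearest keep, and call it
the {\em tether} of $z$. It has length at most $c$. For each keep $X$, let $\eta(X)$ be the subgraph
induced on the union of $X$, the tethers that end in $X$, and the set of local vertices in $B(X,3c)$.
By the previous paragraph $\eta(X)$ is connected, and every local vertex belongs to one of these
subgraphs. Since $\eta(X)$ lies in $B(X,3c)$, it has diameter at most $R/2+6c\le R$, and
$\dist(\eta(X),\eta(Y))>c$ for distinct keeps $X,Y$. In particular, each subpath of a strand that
consists of local vertices lies in a single $\eta(X)$.

Let $Q$ be a road. The $2c$ vertices deleted at one end of its stretch lie in some $\eta(X)$, and those
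deleted at the other end lie in some $\eta(X')$. We say that $Q$ {\em joins} $X,X'$. (Possibly $X=X'$.)

\step{2}{Distinct roads have distance more than $c$. If a road $Q$ joins $X,X'$, then $Q$ is disjoint
from $\eta(X)$ and $\eta(X')$, and $\dist(Q,\eta(Y))>c$ for every other keep $Y$.}
Roads on distinct strands have distance more than $7c$, by (1). Two roads on the same strand have more
than $4c$ vertices between them, and the strand is a geodesic. This proves the first assertion. The
vertices of a road are remote and not local, so they belong to no keep or tether, and the disjointness
follows.

Now let $Q$ lie on the strand $S$, let $Y\ne X,X'$, and let $y$ be a vertex of $\eta(Y)$. We must show
that $\dist(y,Q)>c$. This is clear if $y\in Y$, since the vertices of $Q$ are remote.

Suppose that $y$ lies on the tether of a vertex $z$. If $z$ is not on $S$, then $\dist(z,Q)>7c$ by (1).
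If $z$ is on $S$, then it is not in the stretch that includes $Q$, and so $\dist(z,Q)\ge 2c+1$, because
$S$ is a geodesic. In both cases $\dist(y,Q)>c$.

Finally, suppose that $y$ is local. If $y$ is not on $S$, we apply (1). If $y$ is on $S$ and
$\dist(y,Q)\le c$, then $y$ is one of the vertices deleted from the stretch that includes $Q$. But then
$y$ belongs to $\eta(X)$ or $\eta(X')$, a contradiction. This proves (2).

\bigskip

Let $G'$ be the graph whose vertices are the keeps, where distinct keeps are adjacent if some road
joins them. For each edge $e$ of $G'$, let $\eta(e)$ be one such road. By (2), $\eta$ is a $c$-fat
model of $G'$. For $u\in N$, let $\phi(u)$ be the keep that contains $u$; then the first bullet holds.
The second holds because each $\eta(X)$ has diameter at most $R$, and if $X,Y$ are adjacent in $G'$
then some strand, of length at most $3R$, meets both $\eta(X)$ and $\eta(Y)$.

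A strand includes at most $3R$ roads, and by following it we see that any two keeps that meet it have
distance at most $3R$ in $G'$. By (1), touching strands meet a common keep. So if two strands have
distance at most $\rho$ in the graph $T$ of \ref{strands}, then every keep that meets the first has
$G'$-distance at most $3R(\rho+1)$ from every keep that meets the second. Since every keep meets a
strand, the last two bullets hold with $L_0=3R(\rho+1)$. This proves \ref{fatten}.~\bbox

A set of vertices is {\em $R$-scattered} if its members pairwise have distance more than $R$. We deduce
that it is enough to control a single scale:

\begin{thm}\label{onescale}
For all integers $c,K\ge 1$ and $R\ge 126Kc$ there exist $L,C$ with the following property. If every
$R$-scattered set in $G$ is $(K,R)$-sparse, then $G$ admits an $(L,C)$-quasi-isometry to a $c$-fat
minor of $G$.
\end{thm}
\Proof
Let $N$ be a maximal $R$-scattered set, and apply \ref{fatten}. For each $v\in V(G)$ choose $n(v)\in N$
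with $\dist(v,n(v))\le R$, and let $\psi(v)=\phi(n(v))$. If $u,v$ are adjacent, then
$\dist(n(u),n(v))\le 3R$. Consequently, for all $u,v$,
$$\dist_{G'}(\psi(u),\psi(v))\le L_0\dist_G(u,v)\quad\text{and}\quad
\dist_G(u,v)\le 4R\dist_{G'}(\psi(u),\psi(v))+3R.$$
The image of $\psi$ is $\phi(N)$, and every vertex of $G'$ is within distance $L_0$ of it. This proves
\ref{onescale}.~\bbox

\noindent{\bf Proof of \ref{main}.}\ \
Suppose first that $G$ is $A$-doubling, where we may assume that $A$ is an integer. For every $R$, a
ball of radius $15R$ is covered by $A^5$ balls of radius $R/2$, and each of these contains at most one
member of an $R$-scattered set. So \ref{onescale} applies with $K=A^5$ and $R=126Kc$.

Now suppose that $G$ has growth at most $f$, where $f$ is subquadratic. Let
$\varepsilon=1/(2048\cdot 126c)$. Choose $r$ with $f(r)\le\varepsilon r^2$, large enough that
$R=\lfloor r/16\rfloor\ge 126c$. Thus $r\le 32R$. Let $K=\lfloor R/(126c)\rfloor$. Suppose that
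$B(x,15R)$ contains $m\ge 2$ members of an $R$-scattered set. The balls of radius $\lfloor R/2\rfloor$
around them are disjoint subsets of $B(x,r)$, and each has more than $R/2$ vertices. So
$$m\le 2\varepsilon r^2/R\le 2048\varepsilon R=R/(126c).$$
Hence $m\le K$, and again \ref{onescale} applies. This proves \ref{main}.~\bbox

\section{Shortening a path}

In a graph of polynomial growth, scattered sets need not be sparse enough for \ref{onescale}. To prove
\ref{grid}, we will find a sparse set that still carries large tree-width. For this we must stop a path
from visiting one ball too often, without moving it far. Taking shortcuts can cause a cascade, just as
grouping can, and we control it in the same way as in \ref{group2}.

\begin{thm}\label{shorten}
For every subexponential $f$ and every integer $r\ge 1$ there exists $D$ with the following property.
Let $G$ have growth at most $f$, and let $P$ be a finite path of $G$. Then there is a path $P'$ with
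the same ends, with $V(P')\subseteq B(P,D)$, that has at most $6r$ vertices in each ball of radius $r$.
\end{thm}
\Proof
We may assume that $G$ is connected. Start with $P$, and repeat the following operation. If the current
path has more than $6r$ vertices in a ball $B(x,r)$, let $a,b$ be the first and last of them. Replace
the subpath between $a,b$ by a path between $a,b$ that lies in $B(x,r)$ and has at most $2r+1$
vertices. The result is a shorter path with the same ends. So the process stops, with a path $P'$ say.

Fix $z\in V(P')$, and give each vertex $v$ of $G$ the weight
$$w(v)=2^{(\dist(v,P)-\dist(v,z))/(4r)}.$$
The weights of two vertices in a ball of radius $r$ differ by a factor of at most two. Each operation
removes at least $6r+1$ vertices of such a ball, and inserts at most $2r+1$ vertices of the same ball.
So it does not increase the total weight of the path. The total weight of $P$ is at most $\sigma(4r)$,
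and therefore
$$2^{\dist(z,P)/(4r)}=w(z)\le\sigma(4r).$$
Thus we may take $D=4r\log_2\sigma(4r)$. This proves \ref{shorten}.~\bbox

\section{Excluding a fat planar graph}

We need two known results. The first is the grid theorem of Robertson and Seymour~\cite{GM5}:

\begin{thm}\label{RS}
For every finite planar graph $H$ there exists $w$ such that every finite graph with no $H$ minor has
tree-width at most $w$.
\end{thm}

Walls are planar, have maximum degree three, and have unbounded tree-width. So \ref{RS} implies that
for every $m$, a finite graph of sufficiently large tree-width has a connected subgraph with maximum
degree at most three and tree-width at least $m$.

The second is the theorem of Hickingbotham, Illingworth, Micek and Walczak~\cite{HIMW} that graphs
excluding a planar graph as a fat minor have bounded asymptotic dimension:

\begin{thm}\label{asdim}
For every finite planar graph $H$ there exists $d\ge 1$ such that for all $c,s$ there exists $D$ with
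the following property. If $G$ is a finite graph with no $c$-fat $H$ minor, then $V(G)$ can be covered
by the members of $d$ families of sets, where every set has diameter at most $D$, and distinct sets in
the same family have distance more than $s$.
\end{thm}

(There is no loss in taking $d$ independent of $c$: by~\cite{DHIM}, if $G$ has no $c$-fat $H$ minor,
then a power of $G$, with exponent depending only on $c$, has no $3$-fat $H$ minor.)

The sets in \ref{asdim} need not be connected, and we use \ref{group2} to make them so. Then we contract
them and look at a subgraph of maximum degree three, in the spirit of Korhonen's
argument~\cite{korhonen}.

\bigskip

\noindent{\bf Proof of \ref{grid}.}\ \
Given $H$, let $w$ and $d$ be as in \ref{RS} and \ref{asdim}. Choose $k$ such that every finite graph
of tree-width more than $k$ has a connected subgraph with maximum degree at most three and tree-width
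at least $6d(w+1)$. Thus $k$ depends only on $H$.

Now let $c,f$ be given. We choose the following numbers, in order:
\begin{itemize}
\item $K=576d$ and $R=126Kc$, and $L_0$ as in \ref{fatten};
\item $D_1$, as in \ref{shorten} with $r=16R$;
\item $D_2=\lceil D_1\rceil+(4L_0+16)R$;
\item $D_3$, as in \ref{group2} with $\Delta=2D_2$; and
\item $D_4$, as in \ref{asdim} with $s=2D_2+2D_3$.
\end{itemize}
Let $G$ be a finite graph of growth at most $f$, with no $c$-fat $H$ minor.

\step{1}{There is a family $\mac X$ of connected sets with union $V(G)$, each of diameter at most
$D_4+2D_3$, such that every vertex is within distance $D_2$ of at most $d$ members of $\mac X$.}
Take the $d$ families from \ref{asdim}, and replace each set $U$ in them by the connected sets that
\ref{group2} provides. These lie in $B(U,D_3)$, and so they satisfy the bound on diameter. Consider two
new sets that come from the same family. If they come from the same $U$, their distance is more than
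$2D_2$ by \ref{group2}. Otherwise it is more than $s-2D_3=2D_2$. So no vertex is within distance $D_2$
of both. This proves (1).

\bigskip

Let $F$ be the graph with vertex set $\mac X$, in which two members are adjacent if their distance in
$G$ is at most one. Map each vertex of $G$ to a member of $\mac X$ that contains it. This is an
$(L,C)$-quasi-isometry from $G$ to $F$, with $L=C=D_4+2D_3+1$. So it suffices to show that $F$ has
tree-width at most $k$. Suppose not; then $F$ has a connected subgraph $W$ with maximum degree at most
three and tree-width at least $6d(w+1)$.

For each $X\in V(W)$ choose $p_X\in X$. For each edge $e=XY$ of $W$, there is a path between $p_X,p_Y$
within $X\cup Y$. By \ref{shorten}, there is a path $P_e$ between $p_X,p_Y$ within $B(X\cup Y,D_1)$
that has at most $96R$ vertices in each ball of radius $16R$. Let $J$ be the union of the paths $P_e$.
It is connected, since $W$ is. By (1), and since $W$ has maximum degree at most three:

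\step{2}{Every vertex of $G$ is within distance $(4L_0+16)R$ of $P_e$ for at most $3d$ edges $e$ of $W$.}
Let $N$ be a maximal $R$-scattered subset of $V(J)$.

\step{3}{$N$ is $(K,R)$-sparse.}
Suppose that $B(x,15R)$ contains $m\ge 2$ members of $N$. Since $J$ is connected, the ball of radius
$\lfloor R/2\rfloor$ around each of them contains more than $R/2$ vertices of $J$. These balls are
disjoint subsets of $B(x,16R)$. By (2), $B(x,16R)$ meets at most $3d$ of the paths $P_e$, and so
contains at most $288dR$ vertices of $J$. Hence $m\le 576d$. This proves (3).

\bigskip

Let $G',\eta,\phi$ be obtained from \ref{fatten}. By \ref{transitive}, the finite graph $G'$ has no $H$
minor, and so it has tree-width at most $w$. For each $v\in V(J)$ choose $n(v)\in N$ with
$\dist(v,n(v))\le R$, and let $\psi(v)=\phi(n(v))$. If $u,v$ are adjacent in $J$, then
$\dist_{G'}(\psi(u),\psi(v))\le L_0$. So for each edge $e=XY$ of $W$, there is a connected set
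$A_e\subseteq V(G')$ containing $\psi(p_X)$ and $\psi(p_Y)$, such that each of its vertices has
$G'$-distance at most $L_0$ from $\psi(V(P_e))$.

\step{4}{Every vertex $Z$ of $G'$ belongs to at most $3d$ of the sets $A_e$.}
Fix a vertex $z$ of $\eta(Z)$. If $Z\in A_e$, choose $v\in V(P_e)$ with
$\dist_{G'}(Z,\psi(v))\le L_0$. By the first two bullets of \ref{fatten},
$\dist_G(z,n(v))\le (4L_0+1)R$, and so $\dist_G(z,P_e)\le(4L_0+2)R$. Now we apply (2). This proves (4).

\bigskip

For $X\in V(W)$, let $A_X$ be the union of the sets $A_e$ over the edges $e$ of $W$ incident with $X$.
Then $A_X$ is connected in $G'$, and $A_X\cap A_Y\neq\emptyset$ whenever $X,Y$ are adjacent in $W$. By
(4), each vertex of $G'$ belongs to at most $6d$ of the sets $A_X$. Take a tree-decomposition of $G'$
of width at most $w$, and replace each bag by the set of all $X\in V(W)$ such that $A_X$ meets it. This
is a tree-decomposition of $W$ whose bags have size at most $6d(w+1)$. So $W$ has tree-width less than
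$6d(w+1)$, a contradiction. This proves \ref{grid}.~\bbox

In this proof the members of $\mac X$ have bounded size, and so $G$ itself has tree-width bounded in
terms of $H,c,f$. Thus, among finite graphs of growth at most a fixed subexponential function,
sufficiently large tree-width forces any given planar graph as a $c$-fat minor.

\section{The comb}

The proof of \ref{main} gives a little more than we stated. When $G$ is connected, it gives a $c$-fat
model $\eta$ of a connected graph $G'$, and a number $C$, such that the subgraphs $\eta(X)$ for
$X\in V(G')$ have diameter at most $C$, and every vertex of $G$ is within distance $C$ of one of them.
Let us call such a model a {\em skeleton}. For skeletons, the word ``subquadratic'' cannot be improved.

The {\em comb} is obtained from a two-way infinite path, its {\em spine}, by attaching a one-way
infinite path, a {\em tooth}, at every vertex. It has growth at most $(2r+1)^2$.

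\begin{thm}\label{comb}
The comb has no skeleton, for any $c\ge 1$ and any $C$.
\end{thm}
\Proof
Suppose that $\eta$ is a skeleton, and is a model of $G'$. By considering vertices far from the spine,
we see that every tooth includes $\eta(X)$ for some $X\in V(G')$. Since $G'$ is connected, it follows
that every vertex of the spine belongs to the model. No $\eta(X)$ with $X\in V(G')$ includes the whole
spine, and no edge joins two of these subgraphs, since $c\ge 1$. So some vertex $s$ of the spine belongs
to $\eta(e)$, for an edge $e$ of $G'$.

Deleting $s$ from the comb leaves three components, and each includes $\eta(X)$ for some $X\in V(G')$.
But $G'\setminus e$ has at most two components, and the model of each of them lies in one component of
the comb with $s$ deleted. This is a contradiction, and proves \ref{comb}.~\bbox

The comb is a tree, so it is no counterexample to \ref{fatconj}. It shows that beyond subquadratic
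growth, the quasi-isometric graph cannot always be drawn in place as a fat minor. We leave the
following open:

\begin{thm}
{\bf Question:} Does \ref{fatconj} hold for all graphs of growth at most $f$, whenever $f$ is a
polynomial? What if $f$ is subexponential?
\end{thm}

\end{document}
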